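\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Sib}{\mathcal{R}}
\newcommand{\compress}{\textsc{Compress}}
\newcommand{\rake}{\textsc{Rake}}

\title{Adaptive Massively Parallel Tree Contraction by Cutting a List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi, Knittel, Saleh, and Su~\cite{HKSS22} brought Miller and Reif's \emph{tree contraction} to the Adaptive Massively Parallel Computation (AMPC) model. They proved that every tree problem with suitable contracting functions can be solved in $O(1/\epsilon^3)$ rounds with $O(n^\epsilon)$ memory per machine and $\widetilde O(n)$ total memory. We give a short, self-contained proof of this theorem, which also lowers the bounds to $O(1/\epsilon)$ rounds and $O(n)$ total memory. The algorithm strings the adjacency lists together in preorder, cuts the resulting list at random places, and lets each machine contract what it sees. One counting argument shows that any cut into $k$ pieces leaves at most $6k$ vertices, whatever the degrees are.
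\end{abstract}

\section{Introduction}

In this paper, we revisit the constant-round version of Miller and Reif's~\cite{MR85} \emph{tree contraction}. Tree contraction solves a problem on a tree by repeatedly merging vertices while preserving the answer. It alternates a \compress{} stage, which shortens paths, with a \rake{} stage, which removes leaves, and it takes $O(\log n)$ steps on a PRAM.

In the \emph{Massively Parallel Computation} (MPC) model, related methods solve dynamic programs on trees in $O(\log n)$ rounds (Bateni et al.~\cite{BBD+18}), and in $O(\log D)$ rounds when the diameter is $D$ (Gupta et al.~\cite{GLM+23}). Both works replace a vertex of high degree by an auxiliary tree, to which the problem must then be adapted. Behnezhad et al.~\cite{BDE+19} introduced the stronger \emph{adaptive} model, AMPC, and showed that it can rank a list and compute a preorder numbering in $O(1/\epsilon)$ rounds. Building on this, Hajiaghayi, Knittel, Saleh, and Su~\cite[Theorem~2]{HKSS22} showed that trees of any degree can be contracted in $O(1/\epsilon^3)$ AMPC rounds. They assume only two black boxes, one that merges a small connected set and one that merges a small set of sibling leaves.

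Their proof has two layers. The inner layer is an algorithm for trees of degree at most $n^\epsilon$, which computes a preorder numbering in each of its phases. The outer layer uses a connectivity algorithm to find the components of low-degree vertices, calls the inner algorithm, and runs a further loop to remove the leaves of high-degree vertices. Its progress is measured by an induction on auxiliary \emph{Big-Small trees}. We show that a single loop suffices.

\subsection{The AMPC Model}

Fix a constant $0<\epsilon<1$. We measure memory in words of $O(\log n)$ bits and assume that $n$ is sufficiently large.

\begin{definition}[\cite{BDE+19}]
In the \textbf{AMPC model}, machines with $O(n^\epsilon)$ memory each communicate through hash tables $\mathcal H_0,\mathcal H_1,\ldots$, whose keys and values have $O(1)$ words. The input is in $\mathcal H_0$. In round $i$, a machine may make $O(n^\epsilon)$ queries to $\mathcal H_{i-1}$, each depending on the earlier answers, compute freely, and write $O(n^\epsilon)$ entries to $\mathcal H_i$. The \textbf{total memory} is the sum of the memories of the machines.
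\end{definition}

Within these limits, machines can send each other messages and keep their state between rounds, as in MPC~\cite[Section~2]{BDE+19}.

\subsection{Our Contributions}

We prove the following theorem, whose terms are defined in \S\ref{sec:prelim}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $T$ be a degree-weighted tree on $n$ vertices, and let $P$ be a problem with a connected contracting function and a sibling contracting function. With high probability, $P(T)$ can be computed in $O(1/\epsilon)$ AMPC rounds with $O(n^\epsilon)$ memory per machine and $O(n)$ total memory.
\end{restatable}

The hypotheses are those of~\cite[Theorem~2]{HKSS22}, where the bounds are $O(1/\epsilon^3)$ rounds and $\widetilde O(n)$ total memory. That algorithm is randomized as well, through its subroutines.

We lay out the adjacency lists in preorder and cut them into \emph{pages}. The main point is that a cut may fall anywhere, even inside an adjacency list. A vertex whose list is cut sits out the \compress{} stage, and each page rakes only the leaves that it lists. Each cut affects at most one vertex, so high degrees need no separate treatment. Since the positions of the cuts do not matter, we can choose them at random on a linked list, and the vertices never have to be numbered. The proof therefore needs no bounded-degree case, Big-Small trees, connectivity, or list ranking. It consists of one counting lemma and a Chernoff bound.

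Several ingredients come from earlier work. The fact that at most one component of a preorder interval has children outside the interval is the basis of the bounded-degree algorithm in~\cite[\S3.1]{HKSS22}; we prove it again within Lemma~\ref{lem:shrink}. Sampling list elements and walking to the next sample is the idea of the \textsc{Shrink} procedure of~\cite{BDE+19}. Our layout resembles the depth-first unary degree sequence of Benoit et al.~\cite{BDM+05}, and we link it by the Euler tour technique of Tarjan and Vishkin~\cite{TV85}. Reducing the chunks of a serialized tree on separate processors appears in the work of Kakehi et al.~\cite{KMEH06}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} recalls contracting functions and defines the layout. In Section~\ref{sec:main}, we analyze one phase with arbitrary pages (\S\ref{sec:phase}), and then choose the pages at random and prove Theorem~\ref{thm:main} (\S\ref{sec:random}).

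\section{Preliminaries}\label{sec:prelim}

Trees are rooted, $\deg(v)$ is the number of children of $v$, and $n$ always denotes the number of vertices of the input tree. The next two definitions are from~\cite{HKSS22}.

\begin{definition}
A \textbf{degree-weighted tree} is a rooted tree in which each vertex $v$ carries a weight $W(v)$ of $O(1+\deg(v))$ words.
\end{definition}

\subsection{Contracting Functions}

\begin{definition}
A \textbf{contracting function} for a problem $P$ merges a set of vertices of a degree-weighted tree $T$ into one vertex and gives it a weight, so that the resulting tree $T'$ is degree-weighted and $P(T')=P(T)$. A \textbf{connected contracting function} $\Con$ does this for connected sets. A \textbf{sibling contracting function} $\Sib$ does it for sets of leaves with a common parent.
\end{definition}

As in~\cite{HKSS22}, a call runs on one machine, which must hold the weights and incident edges of the set, and calls on disjoint sets may be made simultaneously. Once the tree is a single vertex, the answer is read from its weight.

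\subsection{Preorder Tapes}

A \emph{cell} holds $O(1)$ words. The \emph{record} of a leaf is one cell containing its name and weight. The record of any other vertex $v$ consists of an opening cell, the words of $W(v)$, an \emph{edge cell} $(v,u)$ for each child $u$, and a closing cell, all labeled with $v$. Thus there is a constant $c$ such that the records of a degree-weighted tree on $m$ vertices have at most $cm$ cells in total.

The input is given by adjacency lists, that is, by the name of the root and an array containing the records in any order.\footnote{Edges and weights given in arbitrary order are brought into this form by sorting, which takes $O(1/\epsilon)$ rounds and $O(n)$ total memory even in MPC~\cite{Goo99,GSZ11}. An unrooted tree can first be rooted in $O(1/\epsilon)$ AMPC rounds with high probability~\cite[Theorem~7]{BDE+19}. That step uses $O(n\log n)$ total memory, which is within the bound of~\cite{HKSS22}.} A \emph{preorder} is an ordering of the vertices in which the subtree of each vertex $v$ is an interval beginning with $v$.

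\begin{definition}
A \textbf{tape} of $T$ is the concatenation of its records in a preorder, possibly with blank cells inserted. Cutting a tape into nonempty intervals gives its \textbf{pages}. A vertex is \textbf{whole} on a page if its entire record lies on that page.
\end{definition}

\section{Tree Contractions in $O(1/\epsilon)$ AMPC Rounds}\label{sec:main}

The algorithm repeatedly cuts the tape into pages and runs Algorithm~\ref{alg:phase}. We call each repetition a \emph{phase}.

\subsection{Contractions on Arbitrary Pages}\label{sec:phase}

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A tape of a degree-weighted tree $T$, cut into pages, and functions $\Con$ and $\Sib$.}
\KwResult{A tape of a contracted tree $T'$.}
\BlankLine
\compress{}, on all pages in parallel:\;
\ForEach{component $K$ of the forest induced by the vertices whole on the page}{
  Apply $\Con$ to $K$, and name the new vertex after the top vertex of $K$.\;
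  Put its record in place of that of the top vertex, and delete the other records of $K$.\;
}
\BlankLine
\rake{}, on all pages in parallel, in the tree left by \compress{}:\;
\ForEach{vertex $v$ such that $L=\{u : u \text{ is a leaf and the cell } (v,u) \text{ is on the page}\}$ has at least two elements}{
  Apply $\Sib$ to $L$, name the new leaf after one member of $L$, and update that record.\;
  For every other member $u$, delete the record of $u$ and the cell $(v,u)$.\;
}
\caption{\textsf{PageContract}}\label{alg:phase}
\end{algorithm}

For example, the record of the center of a large star runs across many pages. It is left alone by \compress{}, and in \rake{} each of these pages merges its own share of the leaves.

\begin{lemma}\label{lem:shrink}
However a tape of $T$ is cut into $k$ pages, \textsf{PageContract} produces a tape of a degree-weighted tree $T'$ with at most $6k$ vertices and $P(T')=P(T)$.
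\end{lemma}

\begin{proof}
The calls within each stage act on disjoint sets, so $T'$ is degree-weighted and $P(T')=P(T)$. The ancestor relation among the surviving names does not change, so their records remain in preorder. The edge cells remain correct, because an edge entering a component from above ends at its top vertex, whose name is kept. Hence the output is a tape of $T'$.

We claim that \emph{after} \compress{}, \emph{the edge cells on any one page belong to the records of at most three vertices}. At most two records lie only partly on the page, one crossing each end. It remains to show that at most one component of whole vertices becomes a non-leaf.

The whole vertices, if there are any, form an interval $I$ of the preorder. Let $z$ be its last vertex. Suppose that a component $K$ becomes a non-leaf, so that some $v\in K$ has a child $u\notin K$. Then $u\notin I$, and since $u$ comes after $v$, it comes after $z$. The subtree of $v$ is an interval containing $v$ and $u$, so it contains $z$. All vertices on the path from $v$ down to $z$ lie between $v$ and $z$ in the preorder, and hence in $I$. Therefore $K$ is the component containing $z$, which proves the claim.

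Consequently there are at most $3k$ pairs consisting of a page and a vertex $v$ with a cell $(v,\cdot)$ on that page. Every non-leaf of $T'$ occurs in such a pair. Unless $T'$ is a single vertex, every leaf is listed in an edge cell, and \rake{} keeps at most one leaf per pair. So $T'$ has at most $3k+3k$ vertices.
\end{proof}

\subsection{Contractions on Random Pages}\label{sec:random}

Let $\lambda=\lceil n^{\epsilon/3}\rceil$. We use $M=\lceil n/\lambda^3\rceil$ machines with $O(\lambda^3)=O(n^\epsilon)$ memory each, so the total memory is $O(n)$. To cut a tape, \emph{mark} its first cell, and mark every other cell independently with probability $1/\lambda$. Start a new page at each mark, and give each page to an independent, uniformly random machine.

\begin{lemma}\label{lem:cut}
Suppose the tape has $N=O(n)$ cells. With probability $1-O(n2^{-\lambda})$, there are at most $2(N/\lambda+\lambda)$ pages, each page has at most $\lambda^2$ cells, and each machine receives $O(\lambda^3)$ cells.
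\end{lemma}

\begin{proof}
Let $X$ be a sum of independent random variables in $[0,1]$, and let $\mu=\mathbb E[X]$. Since $2^x\le 1+x$ on $[0,1]$, we have $\mathbb E[2^X]\le e^\mu\le 2^{2\mu}$. Markov's inequality then gives the Chernoff bound
\begin{equation}\label{eq:chernoff}
\Pr[X\ge 2\mu+\lambda]\le 2^{-\lambda}.
\end{equation}
Applied to the random marks, this bounds the number of pages by $1+2N/\lambda+\lambda$. A page with more than $\lambda^2$ cells contains $\lambda^2$ consecutive unmarked cells, and such a run exists with probability at most $N(1-1/\lambda)^{\lambda^2}\le N2^{-\lambda}$.

Now fix marks for which there is no such page. The number of cells that a given machine receives, divided by $\lambda^2$, is a sum of independent variables in $[0,1]$ with $\mu=N/(M\lambda^2)$. By~\eqref{eq:chernoff}, the machine receives at most $2N/M+\lambda^3=O(\lambda^3)$ cells, except with probability $2^{-\lambda}$. The failure probabilities sum to at most $(1+N+M)2^{-\lambda}$.
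\end{proof}

The main theorem follows by iterating the two lemmas.

\mainthm*

\begin{proof}
We keep the tape in the hash table as a linked list. The entry at a cell's address holds its contents, whether it is marked, and the address of the next cell. The machine that writes a cell also tosses its coin and, if the cell is marked, sends its address to a random machine.

\medskip\noindent\emph{The first tape takes one round.}
Add a blank cell $b_v$ for every vertex $v$, and link the cells within each record in order. The record of a leaf $v$ points to $b_v$. If $v$ is not a leaf, let its edge cells, read backwards from its closing cell, be $(v,u_1),\ldots,(v,u_d)$. Link
\[
\text{record of } v\to\text{record of } u_1,\qquad
b_{u_j}\to\text{record of } u_{j+1}\quad(j<d),\qquad
b_{u_d}\to b_v .
\]
By induction on height, the list from the record of $v$ to $b_v$ is a tape of the subtree of $v$. At the root we get a tape of $T$ with $N_0=O(n)$ cells. Give the first cell of $v$'s record the address $(v,0)$, give $b_v$ the address $(v,1)$, and address the other cells by their positions in the input array. Then each pointer is determined by at most two adjacent input cells, so all pointers can be written in one round.

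\medskip\noindent\emph{A phase takes three rounds.}
Each machine does the following.
\begin{enumerate}
\item From each address it received, it follows the list up to the next mark or the end of the tape. It now holds its pages and runs \compress{} on them.\footnote{The only edge incident to a component that is missing from its records is the one above its top vertex. If $\Con$ needs this edge, we also store each edge cell $(v,u)$ under the key $u$ when writing the tape, and fetch it with one query.} It then writes every leaf record on its pages to the hash table, under the name of the leaf.
\item For each edge cell $(v,u)$ on its pages, it queries $u$ to learn whether $u$ is a leaf and, if so, its weight. It runs \rake{}. Under the name of each leaf involved, it writes either the new weight or ``deleted''. These writes do not conflict, since a leaf is listed in only one edge cell.
\item It queries the names of the leaf records on its pages, and updates or deletes these records. It then writes each page back as a list, dropping the old blanks and putting one new blank in front. This blank takes the address of the page's former first cell, and the other cells get fresh addresses. The last cell points where the former last cell pointed, so the pages join into one list.
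\end{enumerate}
The new record of a component $K$ has $O(1+\sum_{v\in K}\deg(v))$ cells, so a page grows by at most a constant factor. Hence each machine uses $O(1)$ memory, queries, and writes per cell it received. By Lemma~\ref{lem:cut}, this is $O(\lambda^3)$ in all.

\medskip\noindent\emph{There are $O(1/\epsilon)$ phases.}
Suppose a phase starts with $N_i$ cells cut into $k$ pages, and the conclusion of Lemma~\ref{lem:cut} holds. By Lemma~\ref{lem:shrink}, the new tape has at most $6ck$ record cells, and it has $k$ blanks. For large $n$, therefore,
\[
N_{i+1}\le(6c+1)k\le 2(6c+1)\left(\frac{N_i}{\lambda}+\lambda\right)\le\max\left\{\frac{N_i}{\sqrt\lambda},\ \lambda^2\right\}.
\]
In particular, every tape has at most $\max\{N_0,\lambda^2\}=O(n)$ cells, so Lemma~\ref{lem:cut} applies in each phase. For $t=\lceil 6/\epsilon\rceil$ we have $\lambda^{t/2}\ge n$, and hence $N_t\le\lambda^2$. After $t$ phases, one machine reads the entire tape, applies $\Con$ to the remaining tree, and outputs $P(T)$.

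The algorithm takes $3t+2=O(1/\epsilon)$ rounds and fails with probability $O(tn2^{-\lambda})=n^{-\omega(1)}$.
\end{proof}

\end{document}
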